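\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\bb}{\mathbb}
\newcommand{\Dom}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The stochastic LLBar equation via one Lyapunov function]
{The stochastic Landau--Lifshitz--Baryakhtar equation:\\
A short proof by a single Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

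\begin{abstract}
Goldys, Soenjaya and Tran proved that the Landau--Lifshitz--Baryakhtar (LLBar)
equation with spin torque, driven by additive and multiplicative noise, has a
unique global strong solution and an ergodic invariant measure on bounded
domains of dimension at most three. We give a short, self-contained proof of
these results. The solution is constructed by Picard iteration, and the global
theory is deduced from one inequality for the sum of the squared $\bb{H}^2$
norm and a multiple of the cube of the free energy. This inequality also shows
that every invariant measure is concentrated on $\bb{H}^4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Global solutions of a nonlinear stochastic PDE are often obtained from a chain
of a priori estimates in stronger and stronger norms, followed by a compactness
argument. This paper treats a fourth-order system from micromagnetics for which
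one estimate is enough and the construction needs no compactness.

Let $\mathscr{D}\subset\bb{R}^d$, $d\in\{1,2,3\}$, be a bounded domain. The
stochastic Landau--Lifshitz--Baryakhtar (LLBar) equation for the magnetisation
$u(t):\mathscr{D}\to\bb{R}^3$ is the It\^o equation
\begin{subequations}\label{equ:sllbar}
\begin{align}
&\dif u=\big(\lambda_r H-\lambda_e\Delta H-\gamma\,u\times H+S(t,u)\big)\,\dif t
 +\sum_{k=1}^\infty G_k(u)\,\dif W_k,\\
&H=H(u):=\Delta u+\kappa u-|u|^2u,\\
&u(0)=u_0,\qquad \partial_n u=\partial_n H=0\ \text{ on }\partial\mathscr{D},
\end{align}
\end{subequations}
where the $W_k$ are independent real Wiener processes and
\[
G_k(v)=g_k+\gamma\,v\times h_k,\qquad
S(t,v)=\beta_1(\nu(t)\cdot\nabla)v+\beta_2\,v\times(\nu(t)\cdot\nabla)v+L(v).
\]
The model goes back to Baryakhtar~\cite{Bar84} and describes ferromagnets at
high temperature. The constants $\lambda_r$ and $\lambda_e$ measure relativistic
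and exchange damping, $\nu$ is a spin current, and $\kappa$ changes sign at the
Curie point. The effective field $H$ is the negative $\bb{L}^2$ gradient of the
free energy
\begin{equation}\label{equ:energy}
\cE(v):=1+\frac12\int_{\mathscr D}|\nabla v|^2
+\frac14\int_{\mathscr D}\big(|v|^2-\kappa\big)^2 .
\end{equation}

The deterministic equation was solved in~\cite{SoeTra23}. For
problem~\eqref{equ:sllbar}, Goldys, Soenjaya and Tran~\cite[Theorems
2.2--2.4]{GST} obtained global existence, uniqueness and an ergodic invariant
measure in $\bb{H}^2$. Their proof uses five successive estimates for Galerkin
approximations, tightness, the Skorokhod representation and the Yamada--Watanabe
theorem. Their Feller property needs a further smoothing estimate and two
families of stopping times. Weaker solutions were studied in~\cite{XZL}.

Two recent papers treat the equation without the term $S$. The closest to ours
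is that of Butori, Evangelopoulos-Ntemiris, Marino and
Orteu-Capdevila~\cite{BEMO}. They take local solutions and blow-up criteria from
the critical-space theory of Agresti and Veraar~\cite{AV}, and then prove energy
estimates in $\bb{H}^1$ and in $\bb{H}^2$. Their results cover rough initial
data and nonlinear noise, which we do not consider. On the other hand, their
$\bb{H}^2$ theorem requires the $h_k$ to have bounded second derivatives. Liu
and Xu~\cite{LX} work on $\bb{R}^d$. They construct local solutions by frequency
truncation and stochastic compactness, continue them in $\bb{H}^1$ by an energy
estimate, and then propagate $\bb{H}^2$ regularity.

Our argument is as follows. The drift is a fourth-order linear operator plus a
map $F$ that is Lipschitz from balls of $\bb{H}^2$ into $\bb{L}^2$, so Picard
iteration gives local solutions. Put $J=1+\|H(v)\|_{\bb{H}^1}$. Multiplying
$H(v)$ by $v$ and by $\Delta v$ leads to the time-independent bounds
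\[
\cE\lesssim J^{4/3},\qquad \|S\|_{\bb{L}^2}\lesssim J^{5/6},\qquad
\|F\|_{\bb{L}^2}\lesssim\cE J .
\]
The energy is dissipated at rate $J^2$. By the first two bounds, this dominates
the noise and the spin torque, so $\cE^3$ is dissipated at rate $\cE^2J^2$. By
the third bound, this rate controls the term $\|F\|_{\bb{L}^2}^2$ in the
$\bb{H}^2$ balance. Hence
\[
V(v)=\|(I-\Delta)v\|_{\bb{L}^2}^2+M\cE(v)^3
\]
is a Lyapunov function for large $M$. This one inequality
(Proposition~\ref{pro:lyap}) replaces the separate $\bb{L}^2$, $\bb{H}^1$,
$\bb{H}^3$ and $\bb{H}^2$ estimates of~\cite{GST}. No existence theorem for
stochastic PDEs is used.

Several ingredients are borrowed. Truncation combined with a Lyapunov function
is Khasminskii's method~\cite{Kha}. The use of the free energy for this equation
is due to~\cite{GST}, and we follow that paper in the last steps of
Section~\ref{sec:inv}. Moment bounds derived from a quadratic variation
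controlled by the squared energy appear in~\cite{LX}. Estimating a solution by
its chemical potential is customary for the Cahn--Hilliard equation. Adding a
power of a lower-order quantity to an energy is also a known device; see for
instance~\cite{DO}. Our contribution is the function $V$ and the reduction of
the whole proof to it.

Under the hypotheses of~\cite{GST}, we prove:
\begin{enumerate}[(i)]
\item global existence on any stochastic basis, with all moments and H\"older
regularity (Theorem~\ref{the:exist});
\item pathwise uniqueness and uniqueness in law (Theorem~\ref{the:unique});
\item the Feller property and the existence of an ergodic invariant measure,
with concentration on $\bb{H}^4$ in place of $\bb{H}^3$
(Theorem~\ref{the:invariant}).
\end{enumerate}
Stability above the Curie temperature is treated in Remark~\ref{rem:curie}. The
limit $\lambda_e\to0$, also studied in~\cite{GST}, is a separate question and is
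not addressed here.

\section{Preliminaries}

\subsection{Notations}

The spaces $\bb{L}^p$ and $\bb{H}^m$ consist of $\bb{R}^3$-valued functions on
$\mathscr{D}$. The norm and inner product of $\bb{L}^2$ are $\|\cdot\|$ and
$\ip{\cdot}{\cdot}$. Let $\Delta$ be the Neumann Laplacian, and set
\[
\Lambda:=I-\Delta,\qquad A:=\lambda_e\Lambda^2,\qquad
\bb{V}^s:=\Dom(\Lambda^{s/2}),\qquad \|v\|_s:=\|\Lambda^{s/2}v\|.
\]
Fix an orthonormal basis of eigenfunctions of $\Lambda$, and let $\Pi_n$ be the
orthogonal projection onto the span of the first $n$ of them. The letters $c,C$
and the symbol $\lesssim$ refer to positive constants that depend only on
$\mathscr{D}$ and the coefficients of the equation. Further dependence is shown
by subscripts.

\subsection{Assumptions}

The boundary of $\mathscr{D}$ is of class $C^4$. The constants satisfy
$\lambda_r,\lambda_e>0$ and $\gamma,\kappa,\beta_1,\beta_2\in\bb{R}$. Moreover:
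\begin{enumerate}
\item $g_k,h_k\in\bb{V}^2$, and $\rho_k:=\|g_k\|_2+\|h_k\|_2$ satisfies
$\sum_k\rho_k^2<\infty$;
\item $\nu:\bb{R}_+\times\mathscr{D}\to\bb{R}^d$ is bounded and measurable;
\item $L:\bb{R}^3\to\bb{R}^3$ is Lipschitz.
\end{enumerate}
By elliptic regularity we have, with equivalent norms, $\bb{V}^1=\bb{H}^1$,
\[
\bb{V}^2=\Dom(\Delta)=\{v\in\bb{H}^2:\partial_nv=0\},\qquad
\bb{V}^4=\{v\in\bb{H}^4:\partial_nv=\partial_n\Delta v=0\}.
\]
If $\partial_nv=0$, then $\partial_n(|v|^2v)=0$. So a function $v\in\bb{H}^4$
satisfies both boundary conditions in~\eqref{equ:sllbar} exactly when
$v\in\bb{V}^4$. For such $v$, the drift in~\eqref{equ:sllbar} equals
$b(t,v):=-Av+F(t,v)$, where
\begin{equation}\label{equ:F}
F(t,v):=(\lambda_r-\lambda_e\kappa-2\lambda_e)\Delta v+(\lambda_r\kappa+\lambda_e)v
-(\lambda_r-\lambda_e\Delta)(|v|^2v)-\gamma\,v\times\Delta v+S(t,v).
\end{equation}

\subsection{Formulations and main results}

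A \emph{stochastic basis} is a filtered probability space
$(\Omega,\cF,(\cF_t),\bb{P})$ satisfying the usual conditions, together with
independent $(\cF_t)$-Wiener processes $W_k$.

\begin{definition}\label{def:sol}
A \emph{solution} of~\eqref{equ:sllbar} on $[0,T]$ is a progressively measurable
$\bb{H}^2$-valued process $u$, with paths in
$L^\infty(0,T;\bb{H}^2)\cap L^2(0,T;\bb{V}^4)$ a.s., such that for each
$t\in[0,T]$, a.s.,
\[
u(t)=u_0+\int_0^t b(s,u(s))\,\dif s+\sum_k\int_0^tG_k(u(s))\,\dif W_k(s)
\quad\text{in }\bb{L}^2.
\]
\end{definition}

A solution together with its basis is a martingale solution in the sense
of~\cite{GST}. The right-hand side above is an $\bb{L}^2$-continuous
modification of $u$, equal to $u$ for a.e.\ $(t,\omega)$. We always use this
modification.

\begin{theorem}\label{the:exist}
Let $u_0\in\Dom(\Delta)$. On every stochastic basis there is a process $u$, with
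continuous paths in $\bb{V}^2$, that solves~\eqref{equ:sllbar} on $[0,T]$ for
every $T>0$. Furthermore:
\begin{enumerate}
\item $u\in L^q\big(\Omega;C([0,T];\bb{H}^2)\cap L^2(0,T;\bb{H}^4)\big)$ for
every $q\in[1,\infty)$;
\item if $\beta\in[\frac12,1)$ and $\delta\in(0,1-\beta)$, then a.s.\
$u-e^{-\cdot A}u_0\in C^\delta([0,T];\Dom(A^\beta))$. In particular, $u$ is
locally $\delta$-H\"older continuous on $(0,T]$ with values in $\Dom(A^\beta)$.
\end{enumerate}
\end{theorem}

The operator called $A$ in~\cite{GST} has the same eigenfunctions as ours and
comparable eigenvalues, so $\Dom(A^\beta)=\bb{V}^{4\beta}$ for both. The H\"older
property on $(0,T)$ stated there has to be read locally, since a bound uniform
up to $t=0$ would force $u_0\in\Dom(A^\beta)$.

\begin{theorem}\label{the:unique}
Two solutions on the same stochastic basis with the same initial value
$u_0\in\Dom(\Delta)$ are indistinguishable. The law of the solution does not
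depend on the basis.
\end{theorem}

For the transition operators to form a semigroup, the equation must be
autonomous. The next theorem therefore assumes, as is implicit in~\cite{GST},
that $\nu$ does not depend on time.

\begin{theorem}\label{the:invariant}
Let $\nu$ be independent of $t$. The solutions of~\eqref{equ:sllbar} define a
Feller Markov semigroup on $\bb{V}^2$ with its norm topology, and this semigroup
has an ergodic invariant probability measure. Every invariant probability
measure $\mu$ satisfies $\mu(\bb{V}^4)=1$ and $\int\|v\|_4^2\,\mu(\dif v)\le C$.
\end{theorem}

\subsection{Auxiliary facts}

For $d\le3$, the space $H^2(\mathscr{D})$ is an algebra, and the Sobolev and
Agmon inequalities give
\begin{equation}\label{equ:sob}
\|v\|_{\bb{L}^6}\lesssim\|v\|_{\bb{H}^1},\qquad
\|v\|_{\bb{L}^\infty}^2\lesssim\|v\|_{\bb{H}^1}\|v\|_{\bb{H}^2}.
\end{equation}
We use It\^o's formula in finite dimensions and for the squared norm of a
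Hilbert space. We also use the following textbook results~\cite{DZ96,DZ14}, in
which $X$ is a separable Hilbert space.
\begin{itemize}
\item \emph{Burkholder--Davis--Gundy (BDG).} For $q\ge1$ and progressively
measurable $\phi_k$,
\[
\bb{E}\sup_{t\le T}\Big\|\sum_k\int_0^t\phi_k\,\dif W_k\Big\|_X^q
\le C_q\,\bb{E}\Big(\int_0^T\sum_k\|\phi_k\|_X^2\,\dif t\Big)^{q/2}.
\]
\item \emph{Kolmogorov.} If $\bb{E}\|z(t)-z(s)\|_X^q\le C|t-s|^{\eta q}$ on
$[0,T]$ and $0<\delta<\eta-1/q$, then $z$ has a modification with paths in
$C^\delta([0,T];X)$.
\item \emph{Krylov--Bogoliubov.} A stochastically continuous Feller semigroup on
$X$ has an invariant probability measure if the averages
$T^{-1}\int_0^TP_t(x,\cdot)\,\dif t$, $T\ge1$, are tight for some $x$. The
extreme points of the set of invariant probability measures are ergodic.
\end{itemize}

\begin{lemma}\label{lem:coeff}
The map $F(t,\cdot):\bb{V}^2\to\bb{L}^2$ is Lipschitz on bounded sets, uniformly
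in $t$, and
\begin{equation}\label{equ:Fbound}
\|F(t,v)\|\lesssim(1+\|v\|_1)(1+\|v\|_2^2).
\end{equation}
The map $G=(G_k):\bb{V}^2\to\ell^2(\bb{V}^2)$ is Lipschitz, and
\begin{equation}\label{equ:Gbound}
|G_k(v)|\lesssim\rho_k(1+|v|)\ \text{ pointwise},\qquad
\|G_k(v)\|_s\lesssim\rho_k(1+\|v\|_s)\quad(s=1,2).
\end{equation}
\end{lemma}

\begin{proof}
The term $L(v)$ is Lipschitz on $\bb{L}^2$. Since $H^2$ is an algebra contained
in $L^\infty$, every other term in~\eqref{equ:F} comes from a bounded linear,
bilinear or trilinear map from $\bb{V}^2$ to $\bb{L}^2$. This proves the
Lipschitz property, and bounds the non-cubic terms by $C(1+\|v\|_2^2)$. For the
cubic term, $|\Delta(|v|^2v)|\le3|v|^2|\Delta v|+6|v||\nabla v|^2$
and~\eqref{equ:sob} give
\[
\|(\lambda_r-\lambda_e\Delta)(|v|^2v)\|
\lesssim\|v\|_{\bb{L}^\infty}^2\|v\|_2+\|v\|_{\bb{L}^6}\|\nabla v\|_{\bb{L}^6}^2
\lesssim\|v\|_1\|v\|_2^2 .
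\]
The map $G$ is affine, and products preserve the Neumann condition. The claims
about $G$ thus follow from the algebra property and from
$\|v\times h\|_1\lesssim\|v\|_1\|h\|_{\bb{L}^\infty}
+\|v\|_{\bb{L}^4}\|\nabla h\|_{\bb{L}^4}$.
\end{proof}

\section{Picard Approximation}

Let $\cX_T$ be the Banach space of adapted processes with continuous paths in
$\bb{V}^2$ for which
\[
\|z\|_{\cX_T}^2:=\bb{E}\Big[\sup_{t\le T}\|z(t)\|_2^2+\int_0^T\|z(t)\|_4^2\,\dif t\Big]<\infty .
\]
In this section, initial values belong to $L^2(\Omega,\cF_0;\bb{V}^2)$.

\begin{lemma}\label{lem:linear}
Let $f\in L^2(\Omega\times(0,T);\bb{L}^2)$ and
$\phi\in L^2(\Omega\times(0,T);\ell^2(\bb{V}^2))$ be progressively measurable.
The equation $\dif z=(-Az+f)\,\dif t+\sum_k\phi_k\,\dif W_k$, $z(0)=x$, has a
unique solution in $\cX_T$. It satisfies
\begin{gather}
\label{equ:mild}
z(t)=e^{-tA}x+\int_0^te^{-(t-r)A}f(r)\,\dif r
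+\sum_k\int_0^te^{-(t-r)A}\phi_k(r)\,\dif W_k(r),\\
\label{equ:linear}
\|z\|_{\cX_T}^2\lesssim\bb{E}\Big[\|x\|_2^2
+\int_0^T\big(\|f\|^2+\|\phi\|_{\ell^2(\bb{V}^2)}^2\big)\,\dif t\Big].
\end{gather}
\end{lemma}

\begin{proof}
Each coordinate of $z$ in the eigenbasis solves a scalar linear equation. This
gives uniqueness and~\eqref{equ:mild}. It also gives existence when $x$, $f$ and
the $\phi_k$ take values in the range of some $\Pi_n$. In that case, It\^o's
formula and the inequality
$2\ip{f}{\Lambda^2z}\le\lambda_e\|z\|_4^2+\lambda_e^{-1}\|f\|^2$ yield
\[
\|z(t)\|_2^2+\lambda_e\int_0^t\|z\|_4^2\,\dif s
\le\|x\|_2^2+\int_0^t\big(\lambda_e^{-1}\|f\|^2+\|\phi\|_{\ell^2(\bb{V}^2)}^2\big)\,\dif s
+2\sum_k\int_0^t\ip{\Lambda z}{\Lambda\phi_k}\,\dif W_k .
\]
By the BDG and Young inequalities, the expected supremum of the last term is at
most
$\frac14\bb{E}\sup_{t\le T}\|z\|_2^2+C\,\bb{E}\int_0^T\|\phi\|_{\ell^2(\bb{V}^2)}^2\dif t$.
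This proves~\eqref{equ:linear} for such data. For general data, apply it to
differences: the solutions with data $(\Pi_nx,\Pi_nf,\Pi_n\phi)$ form a Cauchy
sequence in $\cX_T$, and their limit is the required solution.
\end{proof}

For $N\in\bb{N}$, let $\pi_N$ be the nearest-point projection of $\bb{V}^2$ onto
the ball $\{\|v\|_2\le N\}$. By Lemma~\ref{lem:coeff}, the map
$F_N(t,v):=F(t,\pi_Nv)$ is bounded and globally Lipschitz from $\bb{V}^2$ to
$\bb{L}^2$.

\begin{proposition}\label{pro:picard}
The equation
\begin{equation}\label{equ:trunc}
\dif u^N=\big(-Au^N+F_N(t,u^N)\big)\,\dif t+\sum_kG_k(u^N)\,\dif W_k,\qquad u^N(0)=x,
\end{equation}
has a unique solution $u^N(\cdot\,;x)$ that lies in $\cX_T$ for every $T$.
Moreover,
\begin{equation}\label{equ:lip}
\|u^N(\cdot\,;x)-u^N(\cdot\,;y)\|_{\cX_T}^2\le C_{N,T}\,\bb{E}\|x-y\|_2^2 .
\end{equation}
For deterministic $x$, the solution is independent of $\cF_0$, and its law does
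not depend on the basis.
\end{proposition}

\begin{proof}
For $v\in\cX_T$, let $\Theta_xv$ be the solution in Lemma~\ref{lem:linear} with
$f=F_N(\cdot,v)$ and $\phi=G(v)$. By~\eqref{equ:linear},
\[
\|\Theta_xv-\Theta_yw\|_{\cX_t}^2\le C\,\bb{E}\|x-y\|_2^2
+C_N\int_0^t\|v-w\|_{\cX_s}^2\,\dif s,\qquad t\le T.
\]
So a power of $\Theta_x$ is a contraction, and Gronwall's lemma
gives~\eqref{equ:lip}. For deterministic $x$, the iterates $\Theta_x^j0$ are
built from the $W_k$ alone by~\eqref{equ:mild}. This proves the last assertion.
\end{proof}

The next lemma will be used both to patch the $u^N$ together and to prove
uniqueness.

\begin{lemma}\label{lem:compare}
For $i=1,2$, let $u_i$ be an adapted $\bb{L}^2$-continuous process with paths in
$L^\infty(0,T;\bb{V}^2)\cap L^2(0,T;\bb{V}^4)$. Suppose that $u_1(0)=u_2(0)$ and
\[
\dif u_i=(-Au_i+f_i)\,\dif t+\sum_kG_k(u_i)\,\dif W_k,
\]
where $f_i$ is progressively measurable with paths in $L^2(0,T;\bb{L}^2)$. Let
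$\tau\le T$ be a random time such that $f_i(t)=F(t,u_i(t))$ for a.e.\ $t<\tau$.
Then a.s.\ $u_1=u_2$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Put $w=u_1-u_2$. Since $G_k(u_1)-G_k(u_2)=\gamma\,w\times h_k$ is orthogonal to
$w$, It\^o's formula for $\|w\|^2$ has no martingale term. Fix a path. By
Lemma~\ref{lem:coeff}, $\|f_1-f_2\|\le C_\omega\|w\|_2$ a.e.\ on $(0,\tau)$. On
this interval, therefore,
\[
\frac{\dif}{\dif t}\|w\|^2=-2\lambda_e\|w\|_2^2+2\ip{f_1-f_2}{w}
+\gamma^2\sum_k\|w\times h_k\|^2\le\big(\lambda_e^{-1}C_\omega^2+C\big)\|w\|^2 .
\]
Gronwall's lemma gives $w=0$.
\end{proof}

\section{A Lyapunov Function}

For $v\in\bb{V}^4$ we write $H=H(v)\in\bb{V}^2$, $\cE=\cE(v)$ and
$J:=1+\|H\|_1$. By~\eqref{equ:energy}, $\cE$ is comparable to
$1+\|v\|_1^2+\|v\|_{\bb{L}^4}^4$. In particular, $\|v\|\lesssim\cE^{1/4}$ and
$\|v\|_1\lesssim\cE^{1/2}$.

\begin{lemma}\label{lem:elliptic}
For all $v\in\bb{V}^4$ and $t\ge0$,
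\[
\cE\lesssim J^{4/3},\qquad \|S(t,v)\|\lesssim J^{5/6},\qquad
1+\|v\|_2^2+\|F(t,v)\|\lesssim\cE J .
\]
\end{lemma}

\begin{proof}
Multiply $H=\Delta v+\kappa v-|v|^2v$ by $v$ and by $\Delta v$, and integrate by
parts:
\begin{align}
\label{equ:test1}
\|\nabla v\|^2+\|v\|_{\bb{L}^4}^4&=\kappa\|v\|^2-\ip{H}{v},\\
\label{equ:test2}
\|\Delta v\|^2+\big\||v||\nabla v|\big\|^2+2\|v\cdot\nabla v\|^2
&=\kappa\|\nabla v\|^2-\ip{\nabla H}{\nabla v}.
\end{align}
Identity~\eqref{equ:test1} gives $\cE\lesssim\cE^{1/2}+\cE^{1/4}J$. Hence
$\cE\lesssim J^{4/3}$ by Young's inequality. Identity~\eqref{equ:test2} then
gives
\begin{equation}\label{equ:H2}
1+\|v\|_2^2+\big\||v||\nabla v|\big\|^2\lesssim\cE+\cE^{1/2}J
\lesssim\cE^{1/2}J\lesssim J^{5/3}.
\end{equation}
The left-hand side of~\eqref{equ:H2} controls $\|S(t,v)\|^2$. Finally,
\eqref{equ:Fbound} and~\eqref{equ:H2} give
$\|F(t,v)\|\lesssim\cE^{1/2}\cdot\cE^{1/2}J$.
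\end{proof}

The functions $\cE$ and $\|\cdot\|_2^2$ are continuous polynomials on
$\bb{V}^2$. At a point $v\in\bb{V}^4$, their derivatives are represented in
$\bb{L}^2$ by $-H$ and $2\Lambda^2v$. For a polynomial $\Phi$ in these two
functions and $v\in\bb{V}^4$, we may therefore define
\[
\cL_t\Phi(v):=\Phi'(v)b(t,v)+\frac12\sum_k\Phi''(v)\big(G_k(v),G_k(v)\big),
\qquad \Gamma\Phi(v):=\sum_k|\Phi'(v)G_k(v)|^2 .
\]

\begin{proposition}\label{pro:lyap}
There are constants $M,K\ge1$ such that $V(v):=\|v\|_2^2+M\cE(v)^3$ satisfies
\begin{equation}\label{equ:lyap}
\cL_tV(v)\le K-\lambda_e\|v\|_4^2,\qquad \Gamma V(v)\le KV(v)^2
\end{equation}
for all $v\in\bb{V}^4$ and $t\ge0$.
\end{proposition}

\begin{proof}
With $w=G_k(v)$, the bounds~\eqref{equ:Gbound} give
\begin{equation}\label{equ:noise}
\begin{aligned}
|\cE'(v)w|&=\big|\ip{\nabla v}{\nabla w}+\ip{(|v|^2-\kappa)v}{w}\big|\lesssim\rho_k\cE,\\
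\cE''(v)(w,w)&=\|\nabla w\|^2+\int_{\mathscr D}\big((|v|^2-\kappa)|w|^2+2(v\cdot w)^2\big)
\lesssim\rho_k^2\cE .
\end{aligned}
\end{equation}
Since $v\times H$ is orthogonal to $H$, Lemma~\ref{lem:elliptic} yields
\[
\cL_t\cE\le-\lambda_r\|H\|^2-\lambda_e\|\nabla H\|^2+\|H\|\,\|S(t,v)\|+C\cE
\le-cJ^2+CJ^{11/6}.
\]
By~\eqref{equ:noise}, $\Gamma\cE\lesssim\cE^2\lesssim\cE J^{4/3}$. Hence
\begin{equation}\label{equ:cube}
\cL_t(\cE^3)=3\cE^2\cL_t\cE+3\cE\,\Gamma\cE
\le\cE^2\big(-3cJ^2+CJ^{11/6}\big)\le C_1-c\,\cE^2J^2 .
\end{equation}
The last step holds because $\cE^2(CJ^{11/6}-2cJ^2)$ is negative when $J$ is
large, and is bounded when $J$ is bounded, as $\cE\lesssim J^{4/3}$. Next,
Young's inequality, \eqref{equ:Gbound} and Lemma~\ref{lem:elliptic} give
\begin{equation}\label{equ:top}
\cL_t\|v\|_2^2=-2\lambda_e\|v\|_4^2+2\ip{\Lambda^2v}{F(t,v)}+\sum_k\|G_k(v)\|_2^2
\le-\lambda_e\|v\|_4^2+C_2\,\cE^2J^2 .
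\end{equation}
Take $M=\max\{1,C_2/c\}$, and add $M$ times~\eqref{equ:cube} to~\eqref{equ:top}.
This proves the first inequality in~\eqref{equ:lyap}. The second follows from
$|V'(v)G_k(v)|\lesssim\rho_k\big(1+\|v\|_2^2+\cE^3\big)\lesssim\rho_kV(v)$.
\end{proof}

For later use we note that
\begin{equation}\label{equ:Vsize}
1+\|v\|_2^2\le V(v)\lesssim1+\|v\|_2^{12},\qquad v\in\bb{V}^2.
\end{equation}

\section{Proof of Theorem~\ref{the:exist}: Existence of a Global Solution}

Fix $x=u_0\in\bb{V}^2$. For $N>\|x\|_2$, let $u^N=u^N(\cdot\,;x)$ and
$\tau_N:=\inf\{t\ge0:\|u^N(t)\|_2\ge N\}$. Up to time $\tau_N$, the truncation
in~\eqref{equ:trunc} has no effect.

\medskip\noindent\emph{Step 1: It\^o's formula.}
We claim that, for $t\le\tau_N$,
\begin{equation}\label{equ:ito}
V(u^N(t))=V(x)+\int_0^t\cL_sV(u^N)\,\dif s+m^N(t),\qquad
m^N(t):=\sum_k\int_0^tV'(u^N)G_k(u^N)\,\dif W_k .
\end{equation}
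Apply the finite-dimensional It\^o formula to $V(\Pi_nu^N)$ and let
$n\to\infty$. Pathwise, $\Pi_nu^N\to u^N$ in
$C([0,T];\bb{V}^2)\cap L^2(0,T;\bb{V}^4)$. The derivative
$V'(v)=2\Lambda^2v-3M\cE(v)^2H(v)$, evaluated at $\Pi_nu^N$, therefore converges
in $L^2(0,T;\bb{L}^2)$. So does the projected drift, which settles the drift
term. Also, $\Pi_nG(u^N)\to G(u^N)$ in $C([0,T];\ell^2(\bb{V}^2))$, and $V'$ and
$V''$ are Lipschitz on bounded subsets of $\bb{V}^2$. Hence the second-order
term converges a.s., and the stochastic integral converges in probability. This
proves~\eqref{equ:ito}.

\medskip\noindent\emph{Step 2: No explosion.}
Let $p\ge1$. By~\eqref{equ:ito}, \eqref{equ:lyap} and $V\ge1$, the drift of
$V(u^N)^p$ before $\tau_N$ is
\[
pV^{p-1}\cL_tV+\tfrac12p(p-1)V^{p-2}\,\Gamma V\le C_pV^p .
\]
The stopped martingale part has bounded quadratic variation on $[0,T]$, so its
mean is zero. Gronwall's lemma gives
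$\bb{E}V(u^N(T\wedge\tau_N))^p\le V(x)^pe^{C_pT}$. Since
$V(u^N(\tau_N))\ge N^2$ when $\tau_N<\infty$,
\begin{equation}\label{equ:tail}
\bb{P}(\tau_N\le T)\le N^{-2p}\,V(x)^p\,e^{C_pT}.
\end{equation}
If $N<N'$, Lemma~\ref{lem:compare} shows that $u^N=u^{N'}$ up to time
$\tau_N\wedge\tau_{N'}$. By continuity, $\tau_N\le\tau_{N'}$. Thus
$\tau_N\uparrow\infty$ a.s.\ by~\eqref{equ:tail}. Setting $u:=u^N$ on
$[0,\tau_N]$ defines a global solution with continuous paths in $\bb{V}^2$.

\medskip\noindent\emph{Step 3: Moments.}
We have $\{\sup_{t\le T}\|u(t)\|_2\ge N\}=\{\tau_N\le T\}$, and $p$
in~\eqref{equ:tail} is arbitrary. So $\sup_{t\le T}\|u(t)\|_2$ has moments of all
orders. By~\eqref{equ:Vsize}, the same is true of $\sup_{t\le T}V(u(t))$. Letting
$N\to\infty$ in~\eqref{equ:ito} and using~\eqref{equ:lyap}, we obtain
\begin{equation}\label{equ:H4}
\lambda_e\int_0^T\|u(t)\|_4^2\,\dif t\le V(x)+KT+m(T),
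\end{equation}
where $m$ is a continuous local martingale with $m(0)=0$ and
$\langle m\rangle_T\le KT\sup_{t\le T}V(u(t))^2$. By the BDG inequality, $m$ is
a martingale with moments of all orders. This proves~(1).

\medskip\noindent\emph{Step 4: H\"older regularity.}
By Lemma~\ref{lem:coeff} and Step~3, the random variable
\[
Z:=\sup_{t\le T}\big(\|F(t,u(t))\|+\|G(u(t))\|_{\ell^2(\bb{V}^2)}\big)
\]
has moments of all orders. Put $z(t):=u(t)-e^{-tA}x$ and fix
$\eta\in(\delta,1-\beta)$. For $0\le s<t\le T$, formula~\eqref{equ:mild} gives
\[
z(t)-z(s)=\int_0^tQ(r)F(r,u)\,\dif r+\sum_k\int_0^tQ(r)G_k(u)\,\dif W_k(r),
\]
where $Q(r):=e^{-(t-r)A}-\mathbf{1}_{\{r<s\}}e^{-(s-r)A}$. Let $a(r)=s-r$ for
$r<s$, and $a(r)=t-r$ for $s<r<t$. For $y>0$ and $\theta\in[0,1]$ we have
$y^\theta e^{-y}\le1$ and $1-e^{-y}\le y^\eta$. Also, $a(r)\le t-s$ when $r>s$.
The spectral theorem thus yields
\[
\|A^\theta Q(r)\|_{\bb{L}^2\to\bb{L}^2}\le(t-s)^\eta\,a(r)^{-\theta-\eta},
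\qquad0\le\theta\le\beta .
\]
Use this with $\theta=\beta$ in the first integral. In the second, use it with
$\theta=\beta-\frac12$, together with
$\|A^{1/2}G_k\|=\lambda_e^{1/2}\|G_k\|_2$ and the BDG inequality. For $q\ge2$ we
get
\[
\big\|A^\beta(z(t)-z(s))\big\|_{L^q(\Omega;\bb{L}^2)}
\le C_q\|Z\|_{L^q(\Omega)}(t-s)^\eta
\bigg[\int_0^ta^{-\beta-\eta}\,\dif r+\Big(\int_0^ta^{1-2\beta-2\eta}\,\dif r\Big)^{1/2}\bigg].
\]
Since $\beta+\eta<1$, the bracket is bounded uniformly in $s$ and $t$.
Kolmogorov's criterion with large $q$ gives a modification of $z$ in
$C^\delta([0,T];\Dom(A^\beta))$. It is indistinguishable from $z$, as both are
continuous in $\bb{L}^2$. Finally, $t\mapsto e^{-tA}x$ is smooth on $(0,T]$ with
values in $\Dom(A^\beta)$. This proves~(2).\qed

\section{Proof of Theorem~\ref{the:unique}: Uniqueness}

Pathwise uniqueness is Lemma~\ref{lem:compare} with $f_i=F(\cdot,u_i)$ and
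$\tau=T$. Every solution is therefore the one constructed above on its own
basis, that is, the a.s.\ limit of the $u^N$ in $C([0,T];\bb{V}^2)$. By
Proposition~\ref{pro:picard}, its law does not depend on the basis.\qed

\section{Proof of Theorem~\ref{the:invariant}: Existence of Invariant Measures}
\label{sec:inv}

Let $\nu$ be independent of $t$. For $x\in\bb{V}^2$ and bounded Borel
$\varphi:\bb{V}^2\to\bb{R}$, write
\[
P_t\varphi(x):=\bb{E}\varphi(u(t;x)),\qquad P_t^N\varphi(x):=\bb{E}\varphi(u^N(t;x)).
\]

\medskip\noindent\emph{Step 1: The Feller and Markov properties.}
Let $\varphi\in C_b(\bb{V}^2)$. By~\eqref{equ:lip}, $P_t^N\varphi$ is
continuous. By~\eqref{equ:tail} with $p=1$, for $N>\|x\|_2$,
\[
|P_t\varphi(x)-P_t^N\varphi(x)|\le2\sup|\varphi|\;\bb{P}(\tau_N\le t)
\le2\sup|\varphi|\;N^{-2}V(x)e^{Ct}.
\]
So $P_t^N\varphi\to P_t\varphi$ uniformly on bounded sets, and $P_t\varphi$ is
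continuous.

The identity $\bb{E}[\varphi(u^N(t;\xi))\mid\cF_0]=P_t^N\varphi(\xi)$ holds for
deterministic $\xi$ by Proposition~\ref{pro:picard}. It extends to simple
$\cF_0$-measurable $\xi$ by uniqueness, and to all
$\xi\in L^2(\Omega,\cF_0;\bb{V}^2)$ by~\eqref{equ:lip}. Applying it on the basis
shifted by time $s$, with $\xi=u^N(s;x)$, we obtain
\[
\bb{E}\big[\varphi(u^N(s+t;x))\mid\cF_s\big]=P_t^N\varphi(u^N(s;x)).
\]
Almost surely, $u^N=u$ on $[0,s+t]$ for all large $N$. Bounded convergence
therefore gives the same identity for $u$ and $P_t$. Thus $(P_t)$ is a Feller
Markov semigroup. It is stochastically continuous because the paths are
continuous.

\medskip\noindent\emph{Step 2: Invariant measures.}
Set $\|v\|_4:=\infty$ for $v\in\bb{V}^2\setminus\bb{V}^4$. The sublevel sets of
$\|\cdot\|_4$ are compact in $\bb{V}^2$. Taking expectations in~\eqref{equ:H4}
gives
\begin{equation}\label{equ:average}
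\frac1T\int_0^T\bb{E}\|u(t;x)\|_4^2\,\dif t\le\frac{K}{\lambda_e}+\frac{V(x)}{\lambda_eT}.
\end{equation}
The time averages of the laws are therefore tight, and the Krylov--Bogoliubov
theorem provides an invariant measure.

Let $\mu$ be any invariant probability measure, and let
$\psi_R:=\min\{\|\cdot\|_4^2,R\}$. By invariance and~\eqref{equ:average},
\[
\int\psi_R\,\dif\mu=\int\frac1T\int_0^TP_t\psi_R(x)\,\dif t\,\mu(\dif x)
\le\int\min\Big\{R,\frac{K}{\lambda_e}+\frac{V(x)}{\lambda_eT}\Big\}\,\mu(\dif x).
\]
Letting $T\to\infty$ and then $R\to\infty$, we obtain
$\int\|v\|_4^2\,\mu(\dif v)\le K/\lambda_e$. In particular, $\mu(\bb{V}^4)=1$.

This bound is uniform in $\mu$, so the nonempty convex set of invariant
probability measures is tight. It is weakly closed by the Feller property, hence
weakly compact. By the Krein--Milman theorem it has an extreme point, and this
measure is ergodic.\qed

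\begin{remark}\label{rem:curie}
Suppose that $\kappa=-1$, $S=0$ and $g_k=0$ for all $k$, and put
$\sigma^2:=\sum_k\|h_k\|_{\bb{L}^\infty}^2$. Identities~\eqref{equ:test1}
and~\eqref{equ:test2} give $\ip{H}{u}\le-\|u\|^2$ and $\ip{H}{\Delta u}\ge0$. As
in Lemma~\ref{lem:compare}, It\^o's formula has no martingale term, so a.s.
\[
\frac{\dif}{\dif t}\|u\|^2=2\lambda_r\ip{H}{u}-2\lambda_e\ip{H}{\Delta u}
+\gamma^2\sum_k\|u\times h_k\|^2\le-(2\lambda_r-\gamma^2\sigma^2)\|u\|^2 .
\]
If $2\lambda_r>\gamma^2\sigma^2$, every solution decays exponentially in
$\bb{L}^2$. Testing invariance with $\min\{1,\|\cdot\|\}$ then shows that
$\delta_0$ is the only invariant probability measure. This is the conclusion
of~\cite[Theorem~2.6]{GST}, with no extra condition when $d=3$. That theorem is
stated with $\sum_k\|h_k\|_{\bb{H}^2}^2$ in place of $\sigma^2$, which
corresponds to normalising the embedding constant of
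$\bb{H}^2\subset\bb{L}^\infty$ to one.
\end{remark}

\end{document}
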